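# A nonlinearly stable emergent universe in Jordan–Brans–Dicke theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an emergent universe in a self-interacting Jordan–Brans–Dicke theory whose static past is nonlinearly stable, with no symmetry assumed. The inflaton has the kinetic coupling of a string axion, and the Brans–Dicke field grows exponentially toward the past while the metric stays static. We find the exact range of linear stability, $-1<w<0$ together with a bound on the growth rate. In this range we prove that the static solutions attract all nearby solutions of the full field equations toward the past. We then give an analytic potential that leads from the static state to de Sitter space. An open set of inhomogeneous initial data therefore yields past geodesically complete universes that emerge from an Einstein static state and inflate for any prescribed number of e-folds.

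## I. Introduction

Inflation explains the large-scale properties of the universe [1], but a spacetime with positive average expansion is geodesically incomplete to the past [2]. The emergent universe avoids this conclusion by letting a closed universe approach the Einstein static (ES) state in the infinite past [3]. In general relativity that state is unstable [4], and the scenario requires finely tuned data.

Del Campo, Herrera and Labraña [5] showed that Jordan–Brans–Dicke (JBD) theory with a potential has an ES solution whose homogeneous isotropic linear perturbations oscillate. They followed its exit to inflation numerically. Later work treated anisotropic perturbations [6], inhomogeneous linear perturbations in JBD and scalar–tensor theories [7], and some tunnelling channels [8].

The stability found in these papers is linear and neutral. It does not show that a perturbed universe stays near the static state for an infinite time, because undamped modes interact. On the ES background, inhomogeneous modes already force homogeneous ones at second order [9]. We know of no published nonlinear stability theorem for a JBD emergent universe.

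In this paper we prove such a theorem. We keep the fields of Ref. [5] and make two changes. The kinetic term of the inflaton is multiplied by $1/\Phi$, and the JBD field $\Phi$ is allowed to run while the metric is static. We obtain:

1. the exact range of linear stability against all scalar, vector and tensor modes (Proposition 1);
2. nonlinear asymptotic stability toward the past throughout that range, without symmetry (Theorem 1);
3. an open set of past-complete solutions that emerge from the static state and inflate (Theorem 2).

Our static solutions extend to $w\neq-1$ the linear-dilaton string cosmology of Antoniadis, Bachas, Ellis and Nanopoulos [10]. That solution is known to be an attractor among homogeneous isotropic models [11]. We shall find that the string value $w=-1$ lies on the boundary of the stable range. The nonlinear proof adapts two ideas from mathematical relativity: gauge source functions that produce damping [12], and finite-dimensional changes of gauge that remove growing pure-gauge modes [13].

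Section II defines the model. Section III treats the static solution and its stability. Section IV constructs the exit, Sec. V combines the results, and Sec. VI concludes.

## II. The model

With signature $(-+++)$ and $8\pi G=1$, the action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{\Phi R}{2}-\frac{w}{2\Phi}(\partial\Phi)^2-V(\Phi)-\frac{1}{2\Phi}(\partial\Psi)^2-U(\Psi)\right]. \tag{1}
$$

Space is $S^3$, with unit round metric $\gamma$. We set $\theta=\ln\Phi$ and $\kappa=w+3/2$, and assume $\kappa>0$, so that there is no ghost.

The potentials are smooth. As in the static regime of Ref. [5], $U$ has a flat branch: $U=U_0$ for $\Psi\le\Psi_1$. The JBD potential is asymptotically linear,

$$
V+U_0=\Lambda\Phi\,[1+\varepsilon(\theta)],\qquad \left|\frac{d^j\varepsilon}{d\theta^j}\right|\le C_je^{-\delta\theta}\quad(\theta\ge0,\ j\ge0), \tag{2}
$$

with $\Lambda,\delta>0$.

Put $\hat g=\Phi g$ and $W=(V+U_0)/\Phi^2$. On the flat branch the field equations are

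$$
\begin{aligned}
&P_{\mu\nu}\equiv\hat R_{\mu\nu}-\kappa\,\partial_\mu\theta\,\partial_\nu\theta-e^{-2\theta}\partial_\mu\Psi\,\partial_\nu\Psi-W\hat g_{\mu\nu}=0,\\
&\kappa\,\hat\Box\theta+e^{-2\theta}\hat g^{\mu\nu}\partial_\mu\Psi\,\partial_\nu\Psi=\frac{dW}{d\theta},\qquad
\hat\nabla^\mu\!\left(e^{-2\theta}\partial_\mu\Psi\right)=0 .
\end{aligned}\tag{3}
$$

We use $\hat g$ for calculation only. Statements about staticity and geodesics refer to the Jordan metric $g$.

The last equation conserves the flux

$$
Q=\int_{S^3}\Phi^{-1}\,\mathbf n(\Psi)\,d\mathrm{vol}_g, \tag{4}
$$

where $\mathbf n$ is the future unit normal of a slice.

## III. Static universe

### A. Static solution

Let $\tau=-t/a_0$, so that **the infinite past is $\tau\to+\infty$**. In this section a prime denotes $\partial_\tau$. For $\varepsilon=0$, Eqs. (3) are solved by

$$
g=a_0^2\bar G,\qquad \bar G=-d\tau^2+\gamma,\qquad \Phi=e^{2h\tau},\qquad \Psi=-\frac{q}{2h}e^{2h\tau}, \tag{5}
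$$

provided that

$$
\lambda\equiv\Lambda a_0^2=2+2h^2,\qquad q^2=\lambda-4\kappa h^2=2-4(1+w)h^2. \tag{6}
$$

We take $h,q>0$. For given $\Lambda$ this is a one-parameter family of ES universes, with

$$
Q=\frac{4\pi^2q(1+h^2)}{\Lambda},\qquad \frac{dQ}{d(h^2)}=-\frac{8\pi^2}{\Lambda q}\left[w+3(1+w)h^2\right]. \tag{7}
$$

Two observations explain our departures from Ref. [5]. First, on a static metric a gravitational wave of degree $n$ obeys

$$
(\Phi E')'+n(n+2)\,\Phi E=0. \tag{8}
$$

The Wronskian is proportional to $1/\Phi$, so the static state can be an attractor only if $\Phi\to\infty$.

Second, with a kinetic coefficient $\Phi^{-m}$, flux conservation makes the kinetic energy of $\Psi$ proportional to $\Phi^m$. It keeps pace with the gravitational terms only for $m=1$. For $m=0$ it drops out, and Eq. (13) below with $q=0$ gives back the instability of general relativity.

### B. Oscillations

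We parametrize a general configuration by

$$
\hat g=a_0^2e^{2h\tau}G,\qquad G=\bar G+u,\qquad \theta=2h\tau+\chi,\qquad \Psi=-e^{2h\tau}\left(\frac q{2h}+\xi\right). \tag{9}
$$

Then $g=a_0^2e^{-\chi}G$, and for $\varepsilon=0$ the equations for $(u,\chi,\xi)$ do not contain $\tau$ explicitly. A vector field $\zeta$ generates the pure-gauge linear perturbation

$$
u=\mathcal L_\zeta\bar G+2h\zeta^0\bar G,\qquad \chi=2h\zeta^0,\qquad \xi=q\zeta^0. \tag{10}
$$

We expand in harmonics $\mathcal Y$ of degree $n$ on $S^3$, and write $k^2=n(n+2)$ and $r=q^2/\kappa$. From Eq. (6),

$$
4-r=\frac{4(1+w)(1+h^2)}{\kappa},\qquad 3r-4=-\frac{4[w+3(1+w)h^2]}{\kappa}.
$$

Hence $4/3<r<4$ is equivalent to

$$
\boxed{\,-1<w<0,\qquad h^2<\frac{-w}{3(1+w)}\,}. \tag{11}
$$

**Proposition 1.** *Let $\varepsilon=0$, and consider linear perturbations of (5) that leave $Q$ unchanged. If (11) holds, each harmonic sector is described by gauge-invariant amplitudes that vanish only for pure-gauge perturbations. They obey constant-coefficient equations all of whose solutions decay exponentially as $\tau\to\infty$. If $r<4/3$ or $r>4$, there is an exponentially growing mode that is not pure gauge.*

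*Proof.* The equations will reduce to factors of the form $f''+2hf'=Xf$ with real $X$. All solutions of such an equation decay if $X<0$, and one grows if $X>0$.

*Homogeneous modes.* The condition $\chi=0$ fixes the gauge completely. Write $G=-e^{2\alpha}d\tau^2+e^{2\beta}\gamma$. At fixed flux, the Friedmann equation and the equation for $\theta$ are

$$
\begin{aligned}
e^{-2\alpha}\left[3(h+\beta')^2-2\kappa h^2\right]+3e^{-2\beta}&=\tfrac12q^2e^{-6\beta}+\lambda,\\
2\kappa h\,e^{-2\alpha}(2h+3\beta'-\alpha')+q^2e^{-6\beta}&=\lambda .
\end{aligned}
$$

Linearizing these and the flux condition gives

$$
2wh\alpha=6(1+w)h\beta-3\beta',\qquad h(3\beta'-\alpha'-4h\alpha)=3r\beta,\qquad \xi'+2h\xi=q(\alpha-3\beta). \tag{12}
$$

For $w\ne0$ we eliminate $\alpha$ and find

$$
\beta''+2h\beta'=(4-3r)\beta. \tag{13}
$$

Thus $\beta$, $\alpha$ and $\xi$ decay if $r>4/3$, and there is a growing mode if $r<4/3$. For $w=0$, the first of Eqs. (12) gives the growing solution $\beta=e^{2h\tau}$ directly.

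*Scalar modes with $n\ge2$.* We use the longitudinal gauge, which is completely fixed. There is no anisotropic stress, so

$$
G=-(1+2\phi\mathcal Y)d\tau^2+(1-2\phi\mathcal Y)\gamma .
$$

The momentum constraint, the Hamiltonian constraint [14] and the equation for $\Psi$ are

$$
\begin{aligned}
2(\phi'+h\phi)&=2\kappa h\chi+q\xi,\\
2(3-k^2)\phi-6h(\phi'+h\phi)&=2\kappa h\chi'+q(\xi'+2h\xi)-(q^2+\lambda)\chi-\lambda\phi,\\
\xi''+2h\xi'+k^2\xi&=q(4\phi'+2\chi').
\end{aligned}\tag{14}
$$

The remaining equations follow from these by the Bianchi identity, because $\theta'\neq0$.

Let $\partial=\partial_\tau$ and $Y=\partial^2+2h\partial+k^2$. The first two of Eqs. (14) give

$$
q\xi=2(\partial+h)\phi-2\kappa h\chi,\qquad \lambda\chi=\left[Y-4+4h(\partial+h)\right]\phi. \tag{15}
$$

The third becomes $[Y(\partial+h)-2q^2\partial]\phi=(\kappa hY+q^2\partial)\chi$. We multiply it by $\lambda$, insert Eq. (15) and use Eq. (6). After dividing by $-\kappa h$ we obtain

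$$
\left[Y^2+(3r-4)Y-4rk^2\right]\phi=0. \tag{16}
$$

The quadratic has real roots $Y_-<0<Y_+$, and $X=Y_\pm-k^2$. Its value at $Y=k^2$ is $k^2(k^2-4-r)$. Hence $Y_+<k^2$ exactly when $k^2>4+r$. Since $k^2\ge8$, all these modes decay if $r<4$. If $r>4$, the quadrupole grows.

*Scalar modes with $n=1$.* Now $D_iD_j\mathcal Y=-\gamma_{ij}\mathcal Y$, where $D$ is the connection of $\bar G$. Take $\zeta=p\,\mathcal Y\partial_\tau+l\,D^i\mathcal Y\,\partial_i$. It changes the lapse potential by $p'+hp$, the shift by $l'-p$, and the spatial potential by $l-hp$.

The longitudinal form can therefore be reached by solving a second-order equation for $l$. The residual freedom is $p=l'$ with $(Y-4)l=0$, and it changes $\phi$ by $l-hl'$. This map is a bijection of $\ker(Y-4)$, since $e^{\tau/h}$ is not in that kernel.

It follows that $(Y-4)\phi$ is gauge invariant. By Eq. (15), it vanishes only for pure gauge. For $k^2=3$, Eq. (16) reads $(Y+3r)(Y-4)\phi=0$, so this invariant has $X=-3-3r<0$.

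*Vector modes.* Let $u_{0i}=c_1\mathcal Y_i$ and $u_{ij}=2c_2D_{(i}\mathcal Y_{j)}$. For $n\ge2$ the momentum constraint gives $c_1=c_2'$, which is pure gauge. For $n=1$, $\mathcal Y_i$ is a Killing field, and $c_1$ is removed by a time-dependent rotation.

*Tensor modes.* These are gauge invariant, and Eq. (8) gives $X=-k^2<0$. ∎

We can compare this with the criterion of Ref. [5], which asks for real frequencies. Within the range (11) we have $dY_+/d(k^2)\le\sqrt{r/k^2}<1$, so the largest value of $Y_+-k^2$ occurs at $n=2$. For fixed $w\in(-1,0)$ and small $h$, every $X$ above is therefore less than $-h^2$. The amplitudes multiplied by $\sqrt\Phi$ then oscillate with real frequencies $\sqrt{-X-h^2}$ in all sectors, apart from the constant shift of $\Psi$.

### C. Nonlinear stability

We now allow any $\varepsilon$ satisfying Eq. (2). Fix a static solution with parameters $(h_*,q_*,a_*)$ in the range (11).

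Consider smooth initial data on $S^3$ that satisfy the constraints, with second fundamental form $K$. Given $\Phi_0>0$, let $d$ be the distance in the Sobolev space $H^5\times H^4$ between

$$
\left(g_{ij},\frac{\Phi}{\Phi_0},\frac{\Psi}{\Phi_0};\ K_{ij},\frac{\mathbf n\Phi}{\Phi_0},\frac{\mathbf n\Psi}{\Phi_0}\right)
\quad\text{and}\quad
\left(a_*^2\gamma,1,-\frac{q_*}{2h_*};\ 0,-\frac{2h_*}{a_*},\frac{q_*}{a_*}\right).
$$

The second set is the static data on the slice $\Phi=\Phi_0$. By Eq. (7), for small $d$ there is a unique nearby static solution $(h,q,a_0)$ with the same flux as the data, and $|h-h_*|\le Cd$. We use this solution in Eq. (9), and define

$$
Z=(u,\sqrt\kappa\,\chi,\xi),\qquad y=(Z,Z'),\qquad |y|^2=\|Z\|_{H^5}^2+\|Z'\|_{H^4}^2 .
$$

Tensor norms are taken with $d\tau^2+\gamma$.

**Theorem 1.** *There are constants $d_0,\Phi_1,c,C>0$ with the following property. If $d<d_0$ and $\Phi_0>\Phi_1$, the past of the initial slice in the maximal Cauchy development is $[\tau_0,\infty)\times S^3$, with $\Phi_0=e^{2h\tau_0}$, and*

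$$
|y(\tau)|\le C\left(d+\Phi_0^{-\delta}\right)e^{-c(\tau-\tau_0)}. \tag{17}
$$

*The metric $g$ converges exponentially in $C^2$ to the ES metric $a_0^2\bar G$. Every causal geodesic of $g$ is complete to the past.*

*Proof.* For large $\Phi_0$ and small $\xi$, Eq. (9) gives $\Psi<\Psi_1$, so Eqs. (3) apply. We divide the argument into five steps.

**Step 1: reduction to damped wave equations.** Let $\Gamma^\sigma_{\mu\nu}$ be the difference between the connections $\nabla$ of $G$ and $D$ of $\bar G$. Put $\Gamma^\sigma=G^{\mu\nu}\Gamma^\sigma_{\mu\nu}$, and move indices with $G$. We impose the gauge condition

$$
\mathcal C_\nu\equiv\Gamma_\nu-2h\,u_{0\nu}-2(2\kappa h\chi+q\xi)\,\partial_\nu\tau-F_\nu=0. \tag{18}
$$

The source $F_\nu(\tau,x)$ will be chosen in Step 3, and it vanishes near $\tau_0$.

The conformal transformation (9) gives

$$
\hat R_{\mu\nu}=R_{\mu\nu}[G]+2h\Gamma^0_{\mu\nu}+2h^2\partial_\mu\tau\,\partial_\nu\tau+(h\Gamma^0-2h^2G^{00})G_{\mu\nu}.
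$$

To linear order, $\Gamma^0_{\mu\nu}=\tfrac12u'_{\mu\nu}-D_{(\mu}u_{\nu)0}$. The terms of $P_{\mu\nu}$ that are linear in the perturbation and contain derivatives are therefore

$$
-\tfrac12D^\sigma D_\sigma u_{\mu\nu}+hu'_{\mu\nu}+D_{(\mu}\Gamma_{\nu)}-2hD_{(\mu}u_{\nu)0}-2\,\partial_{(\mu}\tau\,\partial_{\nu)}(2\kappa h\chi+q\xi)+h\Gamma^0\bar G_{\mu\nu}.
$$

We replace $P_{\mu\nu}=0$ by

$$
P_{\mu\nu}-\nabla_{(\mu}\mathcal C_{\nu)}-h\,\mathcal C^0G_{\mu\nu}=0 .
$$

Of the derivative terms above, only the first two and a term $D_{(\mu}F_{\nu)}$ survive.

In the two scalar equations we replace $\Gamma^\sigma$ by $\Gamma^\sigma-\mathcal C^\sigma$. With $\Delta=D_iD^i$, their linear derivative terms are then

$$
\chi''+2h\chi'-\Delta\chi+\frac{2q}{\kappa}\xi',\qquad \xi''+2h\xi'-\Delta\xi-2q\chi'.
$$

After division by $-G^{00}$, the reduced system takes the form

$$
Z''+2hZ'+JZ'-\Delta Z+MZ=2B^iD_iZ'+B^{ij}D_iD_jZ+\mathcal S(F)+\mathcal R. \tag{19}
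$$

Its ingredients are as follows.

- $J$ and $M$ are time-independent algebraic maps built from $\gamma$. The map $J$ acts only on the two scalars and is antisymmetric.
- $B^i$ and $B^{ij}$ are smooth functions of $u$ that vanish at $u=0$.
- $\mathcal S$ is a linear, first-order, rotation-invariant operator.
- $\mathcal R$ contains the terms at least quadratic in $(Z,DZ,F,DF)$, and the terms involving $\varepsilon$.

Write $|F|$ for the $H^5\times H^4$ norm of $(F,F')$. For small $|y|+|F|$, the Sobolev product estimates give

$$
\|\mathcal R\|_{H^4}\le C\left[(|y|+|F|)^2+e^{-2h\delta\tau}\right].
$$

At $\tau_0$ we give $G$ unit lapse and zero shift, and choose $G'_{0\nu}$ so that $\mathcal C_\nu=0$. Then $|y(\tau_0)|\le Cd$.

We use the standard theory of such reductions [15]. A smooth solution of Eq. (19) exists and continues as long as $|y|$ stays small. The constraints imply $\mathcal C'_\nu=0$ initially, and the Bianchi identity gives a homogeneous linear wave equation for $\mathcal C_\nu$. Hence $\mathcal C_\nu=0$ everywhere, and we obtain a solution of Eqs. (3) for any prescribed $F$. The same holds for the linearized equations.

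**Step 2: high harmonics.** Let $\Pi$ be the orthogonal projection onto harmonics of degree $n\le n_0$. It has finite rank and commutes with all linear rotation-invariant operators that appear here. Write $y_<=\Pi y$ and $y_>=y-y_<$. We shall always take $F=\Pi F$.

We work on an interval $[\tau_j,\tau_{j+1}]$, where $\tau_j=\tau_0+jT$ and $T$ is fixed later. Define

$$
\mu=\sup(|y|+|F|),\qquad \mathfrak e=\mu\,(\mu+|h-h_*|)+e^{-2h\delta\tau_j},
$$

with the supremum over the part of the interval under consideration.

Put $v=(1-\Delta)^2(1-\Pi)Z$. By the commutator estimates and the finite rank of $\Pi$, $v$ solves Eq. (19) with $\mathcal S(F)+\mathcal R$ replaced by a term whose $L^2$ norm is at most $C\mathfrak e$. Consider the energy

$$
\mathcal E=\int_{S^3}\left[|v'|^2+(\gamma^{ij}+B^{ij})D_iv\cdot D_jv+2h\,v\cdot v'\right].
$$

We multiply the equation by $2(v'+hv)$, integrate by parts, and use $v'\cdot Jv'=0$. With $L^2$ norms and spatial derivatives $Dv$, this gives

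$$
\mathcal E'\le-(2h-C\mu)\left(\|v'\|^2+\|Dv\|^2\right)+C\|v\|\left(\|v\|+\|v'\|\right)+C\mathfrak e\left(\|v\|+\|v'\|\right).
$$

We also have $\|v\|\le Cn_0^{-1}\|Dv\|$. We fix $n_0$ large, independently of $T$. Then for small $\mu$, $\sqrt{\mathcal E}$ is equivalent to $|y_>|$, and $\mathcal E'\le-h\mathcal E+C\mathfrak e\sqrt{\mathcal E}$. Therefore

$$
|y_>(\tau)|\le Ce^{-h(\tau-\tau_j)/2}|y(\tau_j)|+C\mathfrak e. \tag{20}
$$

**Step 3: low harmonics and the choice of $F$.** The low part obeys the finite-dimensional equation

$$
y_<'=\mathcal Ay_<+\big(0,\mathcal S(F)\big)+O(\mathfrak e), \tag{21}
$$

where $\mathcal A$ and $\mathcal S$ are evaluated at $h_*$. The matrix $\mathcal A$ may have growing modes, so we have to use the constraints and the remaining gauge freedom.

Let $\mathcal N$ be the space of low-harmonic states that satisfy three linearized conditions: the Einstein constraints, Eq. (18) with $F=0$, and vanishing change of flux. The flow $e^{\tau\mathcal A}$ preserves $\mathcal N$, and on $\mathcal N$ it gives solutions of the linearized field equations.

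Let $\mathcal G\subset\mathcal N$ be the invariant subspace whose solutions are pure gauge, as in Eq. (10). By Proposition 1, the gauge-invariant amplitudes embed $\mathcal N/\mathcal G$ in a finite-dimensional linear system with only decaying solutions. Hence

$$
\operatorname{dist}\big(e^{T\mathcal A}y_c,\mathcal G\big)\le Ce^{-cT}|y_c|\qquad\text{for all }y_c\in\mathcal N, \tag{22}
$$

with $C$ and $c>0$ independent of $T$.

Suppose the solution has been constructed up to $\tau_j$, with $F=0$ near $\tau_j$. It satisfies the three conditions in their exact nonlinear form. For the flux this holds because $Q$ is conserved and was matched to the background.

Applying $\Pi$ shows that $y_<(\tau_j)$ satisfies the linearized conditions up to $O(\mathfrak e)$. Since the space is finite-dimensional, the orthogonal projection $y_c$ of $y_<(\tau_j)$ on $\mathcal N$ obeys

$$
|y_<(\tau_j)-y_c|\le C\mathfrak e .
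$$

We do not need the constraint set to be a manifold here, so the second-order obstructions of Ref. [9] cause no difficulty.

Let $y_g$ be the orthogonal projection of $e^{T\mathcal A}y_c$ on $\mathcal G$. The linear solution with state $y_g$ at $\tau_{j+1}$ is generated by a low-harmonic vector field $\zeta$. We may choose $\zeta$ to depend linearly on $y_g$.

Take a fixed smooth cutoff $f(\tau-\tau_j)$, equal to $0$ near $\tau_j$ and to $1$ near $\tau_{j+1}$. The pure-gauge perturbation generated by $-f\zeta$ solves the linearized field equations. **We define $F$ on $[\tau_j,\tau_{j+1}]$ so that this perturbation satisfies the linearization of Eq. (18).** This choice has three properties.

- $F$ is smooth, $F=\Pi F$, and $F$ vanishes near both endpoints.
- $|F|\le C_T|y(\tau_j)|$.
- The solution of the linear part of Eq. (21) with this source and zero data at $\tau_j$ ends at $-y_g$.

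Duhamel's formula and Eq. (22) now give

$$
|y_<(\tau_{j+1})|\le|e^{T\mathcal A}y_c-y_g|+C_T\mathfrak e\le Ce^{-cT}|y(\tau_j)|+C_T\mathfrak e. \tag{23}
$$

At intermediate times, $|y_<|\le C_T(|y(\tau_j)|+\mathfrak e)$.

**Step 4: iteration.** First fix $T$ so that the coefficients of $|y(\tau_j)|$ at time $\tau_{j+1}$ in Eqs. (20) and (23) add up to at most $1/4$.

Steps 2 and 3 give $\mu\le C_T(|y(\tau_j)|+\mathfrak e)$. Suppose that $|y(\tau_j)|$, $|h-h_*|$ and $\Phi_0^{-\delta}$ are small enough. A continuity argument then shows that the solution exists on the whole interval, with

$$
\mu\le C_T\left(|y(\tau_j)|+e^{-2h\delta\tau_j}\right).
$$

Reducing these small quantities further if necessary, we obtain

$$
|y(\tau_{j+1})|\le\tfrac12|y(\tau_j)|+C_Te^{-2h\delta\tau_j}.
$$

This inequality preserves smallness, so the construction can be repeated for all $j$. The pieces of $F$ join smoothly, and iterating the inequality gives Eq. (17). Equation (19) gives the same decay for $Z''$ in $H^3$. Convergence in $C^2$ follows by Sobolev embedding.

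**Step 5: completeness.** Along a past-directed causal geodesic of $g$ with affine parameter $s$, let $p=d\tau/ds>0$. The spatial velocity is bounded by $Cp$. The connection of $g$ differs from $D$ by $O(e^{-c(\tau-\tau_0)})$, so

$$
\left|\frac{d\ln p}{d\tau}\right|\le Ce^{-c(\tau-\tau_0)} .
$$

Thus $p$ is bounded. The slices are compact, so an inextendible geodesic reaches $\tau=\infty$, and it does so only at infinite $s$. In particular, the development cannot be extended further to the past. ∎

## IV. Leaving the static regime

We next construct a potential of the form (2) that connects the static state to inflation. Let $(w,h)$ satisfy Eq. (11) and

$$
(2w+3)h^2<1. \tag{24}
$$

For each $w\in(-1,0)$, both conditions hold when $h$ is small. We set $a_0=1$ and use the forward conformal time $\eta=-\tau$. Primes now denote $d/d\eta$.

Consider

$$
g=\frac{-d\eta^2+\gamma}{b(\eta)^2},\qquad \Phi=e^{-2h\eta},\qquad \Psi'=q\,\Phi\,b^2. \tag{25}
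$$

The equation for $\Psi$ holds identically. The scale factor of $\hat g$ is $1/z$, with $z=e^{h\eta}b$, and the Einstein equations become

$$
z''+z=\tfrac12(4\kappa h^2+q^2b^4)\,z,\qquad W=3z'^2+2z^2-zz''. \tag{26}
$$

They imply the equation for $\theta$, because $\theta'\ne0$. By Eq. (6), the first of Eqs. (26) is

$$
b''+2hb'+\tfrac12q^2(b-b^5)=0. \tag{27}
$$

The static universe $b=1$ is a saddle of this equation, with positive exponent $\sigma=\sqrt{h^2+2q^2}-h$. We take the orbit that leaves it in the direction $b<1$. The energy

$$
\tfrac12b'^2+\tfrac12q^2\left(\tfrac12b^2-\tfrac16b^6\right)
$$

decreases from its value at the saddle. The orbit therefore exists for all $\eta$, satisfies $|b|<1$, and tends to $b=b'=0$.

Condition (24) is equivalent to $q^2>2h^2$, which makes the origin a focus. Hence $b$ has a first zero, and this zero is simple. We translate the solution so that it lies at $\eta=0$. For $\eta<0$ the function $b$ is decreasing, since $b'=0$ with $0<b<1$ would imply $b''<0$.

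The second of Eqs. (26) now defines the potential:

$$
V(\Phi)+U_0=\Phi\left[3(b'+hb)^2+(3-2\kappa h^2)\,b^2-\tfrac12q^2b^6\right]_{\eta=-\ln\Phi/(2h)}. \tag{28}
$$

It has the following properties.

*Analyticity and sign.* It is analytic for $\Phi>0$. It is positive, because $3-2\kappa h^2-\tfrac12q^2b^4\ge2-h^2>0$ and $b$ and $b'$ never vanish together.

*Large field.* As $\eta\to-\infty$, $1-b$ and all its derivatives are $O(e^{\sigma\eta})$. Equation (2) therefore holds with $\Lambda=2+2h^2$ and $\delta=\sigma/(2h)$.

*Minimum.* Put $H_f=-b'(0)>0$. Equations (26) give $z=-H_f[\eta+(2\kappa h^2-1)\eta^3/6+\dots]$, and so

$$
W=H_f^2\,(3+\kappa\theta^2)+O(\theta^3). \tag{29}
$$

Thus $W$ has a nondegenerate positive minimum at $\Phi=1$. There $2(V+U_0)=\Phi\,dV/d\Phi$, which is the de Sitter condition of Ref. [5], and $\Psi$ is canonically normalized.

The Jordan scale factor $a=1/b$ increases monotonically from $1$ to $\infty$ on $-\infty<\eta<0$. Cosmic time $t=\int d\eta/b$ covers the whole real line. The Hubble rate $H=-b'$ tends to $0$ in the past and to $H_f$ in the future, while $\Phi\to1$ in the future.

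The inflaton increases from $-\infty$ to a finite value $\Psi_f$, which is a free integration constant. For $\Psi_f<\Psi_1$ we have an exact, geodesically complete solution that joins the ES universe to de Sitter space.

## V. A specific model of an emergent universe

We now combine the exit with the stability theorem.

**Theorem 2.** *Let $(w,h)$ satisfy Eqs. (11) and (24). Let $V$ be given by Eq. (28), and let $U$ be any smooth potential equal to $U_0$ for $\Psi\le\Psi_1$. For all $N,\nu>0$ there is a set of initial data on $S^3$, open among smooth solutions of the constraints in the $H^5\times H^4$ topology and containing data with no symmetry, whose developments have both of the following properties.*

1. *They converge exponentially to an ES universe in the past, and all causal geodesics are past complete.*
2. *They contain a later region, foliated by spacelike three-spheres, in which $|K_{ij}-H_fg_{ij}|_g<\nu H_f$ and $|\Phi-1|<\nu$ everywhere. Across this region the volume element grows by at least $e^{3N}$ at every point.*

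*Proof.* Take the solution of Sec. IV with $\Psi_f<\Psi_1$. As $\eta\to-\infty$ we have

$$
b\to1,\qquad b'\to0,\qquad \frac{\Psi}{\Phi}\to-\frac q{2h},\qquad \frac{\mathbf n\Phi}{\Phi}=-2hb,\qquad \frac{\mathbf n\Psi}{\Phi}=qb^3 .
$$

On a sufficiently early slice its data therefore satisfy $d<d_0/2$ and $\Phi_0>\Phi_1$. Theorem 1 gives property 1 for all nearby data.

The homogeneous solution has property 2, with strict inequalities, on some compact interval of $\eta$ close to $0$. The region from the early slice to the end of that interval is compact. On such a region, solutions in wave gauge depend continuously on their data [15]. Property 2 therefore also holds for all nearby data.

It remains to exhibit data without symmetry. In the frame $\hat g$, take any three-metric that is $H^6$-close to the homogeneous one. Keep $\theta$, $\Psi$ and the normal derivative of $\theta$ at their constant values, and let the second fundamental form be the same constant multiple of the metric. The momentum constraint holds identically. The Hamiltonian constraint can be solved algebraically for the normal derivative of $\Psi$, which is nonzero on the background. Since the three-metric is otherwise arbitrary, it can be chosen to have no isometries. ∎

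By the same continuous dependence, the open set can be placed on any slice of the homogeneous solution, including one during inflation. A static past thus survives every sufficiently small perturbation of the inflating universe.

As an example, take $w=-1/2$ and $h=1/4$. Then

$$
\kappa=1,\qquad q^2=r=\tfrac{15}{8},\qquad \Lambda a_0^2=\tfrac{17}{8},
$$

and Eqs. (11) and (24) hold. The homogeneous mode has $X=-13/8$. For $n=2$, the polynomial in Eq. (16) takes the value $3/8>0$ at $Y=7$, so $X<-1$. Every $X$ is then below $-h^2$, and all frequencies are real.

Restoring $a_0$ divides the right side of Eq. (28) by $a_0^2$. Since $\Phi\ge1$ along the homogeneous solution, its curvature stays far below the Planck scale at all times if $a_0\gg1$.

The inflaton need not remain on the flat branch. If $\Psi_f$ is chosen slightly above $\Psi_1$, it reaches the sloping part of $U$ after as many e-folds as desired, and the proof of Theorem 2 is unchanged up to that time.

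## VI. Conclusions

Earlier JBD emergent universes were shown to be neutrally stable at linear order. In the model (1), the ES state is an attractor of the full field equations toward the past. This holds without symmetry throughout the range (11), and outside the closure of that range a linear mode grows. With the potential (28), the static state leads to inflation, and an open set of inhomogeneous data shares this history. The theory has no ghost, and its Einstein-frame matter obeys the null energy condition.

The results have the following limits.

- They require the coupling $1/\Phi$ for the inflaton and a running JBD field. They do not establish nonlinear stability of the constant-$\Phi$ solution of Ref. [5], which by Eq. (8) cannot be an attractor.
- Attraction toward the past means that relative perturbations grow toward the future. For small $h$, the linear modes grow as $\Phi^{-1/2}$, and it is the amplitudes multiplied by $\sqrt\Phi$ that remain bounded in both directions of time.
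- For inhomogeneous data we control any finite number of e-folds. We have not studied reheating or the infinite future.
- The analysis is classical. The effective gravitational constant vanishes exponentially in the past, which may suppress the quantum decay discussed in Refs. [8, 16], but we have not computed that rate.
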